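\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\sub}{sub}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of Garton's theorem]{A short proof of Garton's theorem on\\
cokernels of random symplectic similitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
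Let $F$ be a random symplectic similitude of $\Z_\ell^{2g}$ with multiplier
$x\equiv1\pmod\ell$. Garton found the limiting distribution of $\coker(F-1)$
when $x-1$ has valuation $1$ or $2$, and Lipnowski, Sawin and Tsimerman found it
for every positive valuation. We prove the general formula by a short,
self-contained count. The main observation is that an embedding of a group of
rank $r$ into the fixed points of $F$ is onto exactly when $F$ has no further
fixed vectors modulo $\ell$ and one explicit $r\times r$ matrix is invertible.
In the limit, that matrix is uniformly distributed in a space of block
triangular matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorem}
Let $\ell$ be a prime and put
\[
q=\ell^{-1},\qquad (z;q)_k=\prod_{j=0}^{k-1}(1-zq^j),\qquad
c=\prod_{i\ge1}(1+q^i)^{-1}.
\]
Fix $x\in1+\ell\Z_\ell$, and let $\xi\in\{1,2,\dots,\infty\}$ be the $\ell$-adic
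valuation of $x-1$. Give $\Z_\ell^{2g}$ its standard symplectic form. The linear
maps $F$ with $\ip{Fu}{Fv}=x\ip uv$ form a coset of $\Sp_{2g}(\Z_\ell)$. Choose
$F$ in this coset according to Haar measure, and put $X_g=\coker(F-1)$.

For a group $A=\bigoplus_{i=1}^r\Z/\ell^{a_i}$ with $a_1\ge\dots\ge a_r\ge1$,
let $m_a=\#\{i:a_i=a\}$ and $s=\#\{i:a_i\ge\xi\}$, and define
\[
\lambda(A)=\prod_{1\le i<j\le r}\ell^{\min(a_j,\xi)},\qquad
\delta(A)=(q;q)_s\prod_{1\le a<\xi}(q;q^2)_{\lceil m_a/2\rceil}.
\]

\begin{theorem}\label{main}
For every finite abelian $\ell$-group $A$,
\[
\lim_{g\to\infty}\PP(X_g\cong A)=\mu(A),\qquad\text{where}\quad
\mu(A)=\frac{c\,\lambda(A)\,\delta(A)}{|\Aut A|}.
\]
\end{theorem}

In the first two cases,
\[
\lambda(A)\delta(A)=
\begin{cases}
\ell^{\binom r2}(q;q)_r&\text{if }\xi=1,\\[2pt]
\ell^{\binom r2+\binom s2}(q;q)_s\,(q;q^2)_{\lceil (r-s)/2\rceil}&\text{if }\xi=2.
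\end{cases}
\]
These two cases, for odd $\ell$, are the main result of Garton
\cite[Corollary 5.2.2]{Gar}. The first agrees with Malle's conjecture \cite{Mal}
on class groups in the presence of roots of unity.

Garton also states his result in arithmetic form. For an odd prime power $Q$,
let $\Phi(g,Q,A)$ be the proportion of monic squarefree $f\in\F_Q[t]$ of degree
$2g+1$ such that the hyperelliptic curve $y^2=f(t)$ has
$\Pic^0(\F_Q)[\ell^\infty]\cong A$.

\begin{corollary}\label{curves}
If $\ell$ is odd and $1\le\xi<\infty$, then
\[
\lim_{g\to\infty}\ \lim_{\substack{Q\to\infty\\ \ell^\xi\,\|\,Q-1}}\Phi(g,Q,A)=\mu(A).
\]
\end{corollary}

For $\xi=1,2$ this is \cite[Theorem 1.2.4]{Gar}. (The arXiv version of that
statement has misprints in the congruence condition and in the exponent of
$|\Aut A|$.)

\subsection*{Known proofs}
We know of three routes to these results.

\begin{enumerate}
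\item Garton computes the moments $\E|\Sur(X_g,B)|$ from a classification of the
symplectic orbits of surjections onto $B$. He inverts them with a weighted
M\"obius function on the poset of all finite abelian $\ell$-groups, whose
properties come from two companion papers. He evaluates the resulting sums for
$\xi\le2$. Adam \cite{Adam} independently found the same two distributions for a
related family of matrix groups.

\item Lipnowski, Sawin and Tsimerman \cite[Theorem 1.1 and Section 8]{LST} prove
the formula for odd $\ell$ and every finite $\xi$. They also prove a stronger
form of Corollary~\ref{curves}, in which $g$ and $Q$ grow at arbitrary rates.
They enrich the cokernel with two bilinear invariants and solve a second, linear
matrix model. They then show that the two models have the same enriched moments,
and that these moments determine the distribution. See \cite[Section 1.1]{LY}
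for a recent account.

\item Given the moments, one can apply the general inversion and convergence
theorems of Sawin and Wood \cite{SW1} and evaluate the resulting alternating sum
over abelian $\ell$-groups. They treat moments of this kind, in much greater
generality, in \cite{SW2}. Van Peski \cite{VP} gives another proof of the
inversion formula using Macdonald polynomials.
\end{enumerate}

\subsection*{What is new}
The formula is due to the authors above. What is new is the proof, which is all
contained in Section~\ref{proof}. It needs no classification of orbits of
surjections, no inversion or uniqueness theorem for moments of random groups,
and no second matrix model. It uses no formula for the number of subgroups or
automorphisms of a general abelian $\ell$-group. All values of $\xi$ are treated
at once, and $\ell=2$ and $x=1$ need no separate argument.

Each factor of $\mu(A)$ arises separately. We count isomorphisms from $A$ to the
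fixed points of $F$, which accounts for $|\Aut A|$. The factor $\lambda(A)$
comes from $\binom r2$ linear equations in disjoint sets of variables. The
factor $\delta(A)$ is the probability that a block triangular matrix is
invertible. The constant $c$ comes from an inclusion--exclusion in one integer
variable, in the same way that $1/\mathrm e$ does in the count of derangements.

Several ingredients have precedents. Counting isomorphisms goes back to Friedman
and Washington \cite{FW}. Rudvalis and Shinoda used inclusion--exclusion for
fixed spaces over a finite field (see \cite{FS}), and Sawin \cite{Saw} reduced
the question whether a surjection is an isomorphism to a local problem of this
kind. Our matrix $C$ and equation \eqref{linear} are coordinate relatives of the
pairing $\psi$ of \cite{LST} and its compatibility relation. There,
invertibility of $\psi$ describes the support of the limiting measure. Here,
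invertibility of $C$ is used as a test for surjectivity, and this test replaces
the inversion over groups.

Section~\ref{rest} deduces Corollary~\ref{curves} from Achter's equidistribution
theorem, as Garton does. It also recovers Garton's two results for general
$\xi$.

\section{Proof of Theorem \ref{main}}\label{proof}

Fix an integer $e\ge2$ larger than every $a_i$. Put $R=\Z/\ell^e$ and
$V=R^{2g}$. Throughout, $R$ is fixed, limits are taken as $g\to\infty$, and a
bar denotes reduction modulo $\ell$.

The map $\Sp_{2g}(\Z_\ell)\to\Sp(V)$ is onto: lift a symplectic basis and apply
the symplectic Gram--Schmidt process. So $F$ acts on $V$ as a uniformly random
similitude of multiplier $x$. Put
\[
K=\ker(F-1\mid V),\qquad d=\dim\ker(\bar F-1\mid\bar V).
\]
By Smith normal form, $K\cong X_g/\ell^eX_g$, and $d$ is the rank of this group.
Since $e>a_i$ for all $i$, we have $X_g\cong A$ if and only if $K\cong A$.

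\subsection*{Step 1. Where $F$ sends a frame}
A \emph{frame} is a tuple $v=(v_1,\dots,v_n)\in V^n$ that is linearly
independent modulo $\ell$. Write $\Gram(v)=(\ip{v_i}{v_j})_{i,j}$. A frame
extends to a basis, so the map
\[
\pi_v\colon V\to R^n,\qquad u\mapsto(\ip{v_i}{u})_i
\]
is onto. The following lemma is standard.

\begin{lemma}\label{witt}
Fix $n$.
\begin{enumerate}
\item[(a)] A uniformly random $v\in V^n$ is a frame with probability tending to
$1$. The joint law of the pairings $\ip{v_i}{v_j}$, $i<j$, tends to the uniform
law on $R^{\binom n2}$.
\item[(b)] Let $v,v'\in V^n$ be frames. If $\Gram(v')=x\Gram(v)$, then
\[
\PP(Fv=v')=(1+o(1))\,|R|^{\binom n2}|V|^{-n},
\]
uniformly in $v$ and $v'$. Otherwise $\PP(Fv=v')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $(v_1,\dots,v_{j-1})$ is a frame. Its pairings with a random
$v_j$ are exactly uniform on $R^{j-1}$, because $\pi$ is onto. The probability
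that $\bar v_j$ lies in the span of its predecessors is $\ell^{j-1-2g}$. Now
induct on $j$.

(b) We first recall why $\Sp(V)$ is transitive on the frames with a given Gram
matrix $G$ (Witt's theorem). Let $z,z'$ be two such frames, of length $n<2g$.
If $\bar G$ is singular, choose $t\in R^n$ with $\bar t$ outside the column
space of $\bar G$, and choose $u,u'$ with $\pi_z(u)=\pi_{z'}(u')=t$. If $\bar G$
is invertible, choose $u\in\ker\pi_z$ and $u'\in\ker\pi_{z'}$ that are nonzero
modulo $\ell$. In both cases $(z,u)$ and $(z',u')$ are frames with equal Gram
matrices. Repeating this, we reach two bases with equal Gram matrices, and these
differ by an element of $\Sp(V)$.

Now $Fv$ is a frame with Gram matrix $x\Gram(v)$, and its law is
$\Sp(V)$-invariant. So it is uniform among all such frames. By (a), there are
$(1+o(1))|V|^n|R|^{-\binom n2}$ of them. The estimate is uniform because the
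possible Gram matrices lie in a fixed finite set.
\end{proof}

\subsection*{Step 2. When an embedding $A\to K$ is onto}
An \emph{$A$-pair} for $F$ is a pair $(v,w)\in V^r\times V^r$ such that $v$ is a
frame and
\[
Fv_i=v_i+\ell^{a_i}w_i\qquad(1\le i\le r).
\]
Its \emph{matrix} is $C=(\ip{v_i}{w_j})_{1\le i,j\le r}$.

For $v\in V^r$, let $\iota_v\colon A\to V$ send the $i$th generator to
$\ell^{e-a_i}v_i$. Every homomorphism $A\to V$ has this form. The map $\iota_v$
is injective exactly when $v$ is a frame, as one sees by restricting it to
$A[\ell]$. Its image lies in $K$ exactly when $(F-1)v_i\in\ell^{a_i}V$ for all
$i$. Given an embedding $A\to K$, there are $|\ell^{a_i}V|$ choices for $v_i$,
and then $|V[\ell^{a_i}]|$ choices for $w_i$. The product of these numbers is
$|V|$. Hence
\begin{equation}\label{fibre}
\text{every embedding $A\to K$ comes from exactly $|V|^r$ $A$-pairs.}
\end{equation}

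\begin{lemma}\label{test}
For an $A$-pair $(v,w)$, the embedding $\iota_v\colon A\to K$ is onto if and
only if $d=r$ and $\bar C$ is invertible.
\end{lemma}

\begin{proof}
Since $K$ has rank $d$, we may assume that $d=r$. Then $\bar v_1,\dots,\bar v_r$
is a basis of the fixed space of $\bar F$. Extend $v$ to a basis
$v_1,\dots,v_{2g}$ of $V$. For $i>r$, put $a_i=0$ and $w_i=(F-1)v_i$. Then
\[
F-1=MD,\qquad\text{where } Dv_i=\ell^{a_i}v_i\text{ and }Mv_i=w_i.
\]
The image of $\iota_v$ is $\ker D$. So $\iota_v$ is onto $K$ if and only if
$\ker M\cap DV=0$. Since $DV$ contains $\ell^{e-1}V=V[\ell]$, this holds if and
only if $M$ is injective, that is, if and only if $\bar w_1,\dots,\bar w_{2g}$
span $\bar V$.

The vectors $\bar w_i$ with $i>r$ span the image of $\bar F-1$. Because
$x\equiv1\pmod\ell$, the map $\bar F$ preserves the form. So this image is
orthogonal to the fixed space, and by dimension it is the whole orthogonal
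complement. In other words, it is the kernel of the surjection
\[
\bar V\to\F_\ell^r,\qquad u\mapsto(\ip{\bar v_i}{u})_{i\le r}.
\]
This surjection sends $\bar w_1,\dots,\bar w_r$ to the columns of $\bar C$. Thus
all the $\bar w_i$ together span $\bar V$ if and only if $\bar C$ is invertible.
\end{proof}

Define the nonnegative random variable
\[
Z=|V|^{-r}\,\#\{A\text{-pairs with $\bar C$ invertible}\}.
\]
(If $A=0$, then $Z=1$.) It vanishes unless $d\ge r$. By \eqref{fibre} and
Lemma~\ref{test}, the number of isomorphisms $A\to K$ is $Z\one_{d=r}$.
Therefore
\begin{equation}\label{iso}
|\Aut A|\cdot\PP(X_g\cong A)=\E[Z\one_{d=r}].
\end{equation}

\subsection*{Step 3. Counting pairs}
Let $\mathcal T_A$ be the vector space of $r\times r$ matrices $T$ over
$\F_\ell$ such that
\[
T_{ij}=\ell^{a_i-a_j}T_{ji}\qquad\text{whenever $i<j$ and $a_j<\xi$.}
\]
This condition says that $T_{ij}=T_{ji}$ if $a_i=a_j$, and that $T_{ij}=0$ if
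$a_i>a_j$. So $\mathcal T_A$ consists of block lower triangular matrices. The
diagonal blocks are an arbitrary block of size $s$ and, for each $a<\xi$, a
symmetric block of size $m_a$.

A uniform $s\times s$ matrix is invertible with probability $(q;q)_s$. A uniform
symmetric $m\times m$ matrix is invertible with probability
$\sigma_m=(q;q^2)_{\lceil m/2\rceil}$ \cite{Mac}. To check this, note that the
first row must be nonzero. If its first entry is nonzero, use that entry as a
pivot. Otherwise, let $j$ be the position of its first nonzero entry, and use
the invertible principal submatrix on $\{1,j\}$ as a pivot. In both cases the
Schur complement is a uniform symmetric matrix, so
\[
\sigma_m=(1-q)\sigma_{m-1}+(q-q^m)\sigma_{m-2},\qquad\sigma_0=1,\quad\sigma_1=1-q.
\]
The formula follows by induction. Thus \emph{the proportion of invertible
matrices in $\mathcal T_A$ is $\delta(A)$}.

The next lemma holds for every group $A$ of exponent less than $\ell^e$.

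\begin{lemma}\label{count}
For every set $\mathcal U$ of $r\times r$ matrices over $\F_\ell$,
\[
|V|^{-r}\,\E\,\#\{A\text{-pairs with }\bar C\in\mathcal U\}
\longrightarrow
\lambda(A)\,\frac{|\mathcal U\cap\mathcal T_A|}{|\mathcal T_A|}.
\]
\end{lemma}

\begin{proof}
For any $(v,w)\in V^r\times V^r$, put
\[
G_{ij}=\ip{v_i}{v_j},\qquad C_{ij}=\ip{v_i}{w_j},\qquad H_{ij}=\ip{w_i}{w_j},
\qquad v_i'=v_i+\ell^{a_i}w_i.
\]
If $v$ is a frame, so is $v'$. The condition $\Gram(v')=x\Gram(v)$ expands to
\begin{equation}\label{linear}
\ell^{a_j}\bigl(C_{ij}-\ell^{a_i-a_j}C_{ji}+\ell^{a_i}H_{ij}\bigr)-(x-1)G_{ij}=0
\qquad(i<j).
\end{equation}
Sum Lemma~\ref{witt}(b) over $(v,w)$. The quantity we want is
$(1+o(1))|R|^{\binom r2}$ times the probability, for uniformly random $(v,w)$,
that $v$ is a frame, \eqref{linear} holds, and $\bar C\in\mathcal U$. Apply
Lemma~\ref{witt}(a) with $n=2r$. In the limit we may drop the frame condition,
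and treat the $G_{ij}$ and $H_{ij}$ with $i<j$, together with all the $C_{ij}$,
as independent uniform elements of $R$.

The equations \eqref{linear} are linear, and different equations involve
disjoint sets of variables. The left side of the $(i,j)$ equation is uniform on
the ideal generated by its coefficients, namely $\ell^{\min(a_j,\xi)}R$. So it
vanishes with probability $\ell^{\min(a_j,\xi)}/|R|$, and all the equations hold
with probability $\lambda(A)|R|^{-\binom r2}$.

Given that they hold, $\bar C$ is uniform on its set of possible values, since
it is an additive function on the group of solutions. It remains to see that
this set is $\mathcal T_A$. If $a_j\ge\xi$, the $(i,j)$ equation can always be
solved for $G_{ij}$, so it puts no condition on $C$. If $a_j<\xi$, reducing it
modulo $\ell^{a_j+1}$ gives $\bar C_{ij}=\ell^{a_i-a_j}\bar C_{ji}$. All such
values occur: take $C_{ij}=\ell^{a_i-a_j}C_{ji}$ and $G_{ij}=H_{ij}=0$.
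\end{proof}

\subsection*{Step 4. Excluding further fixed vectors}
For integers $k\ge0$ and $h$, put
\[
p_k(h)=\prod_{j=0}^{k-1}(\ell^{h-j}-1).
\]
We claim that, for every fixed $k$,
\begin{equation}\label{factorial}
\E[Z\,p_k(d-r)]\longrightarrow\lambda(A)\delta(A).
\end{equation}

Let $A_k=A\oplus(\Z/\ell)^k$. To extend an $A$-pair to an $A_k$-pair, we first
choose fixed vectors $\bar v_{r+1},\dots,\bar v_{r+k}$ of $\bar F$, each outside
the span of its predecessors. For each of them there are then $|V|$ choices of
$(v_i,w_i)$, as in Step 2. So the number of extensions is
$|V|^k\prod_{j=0}^{k-1}(\ell^d-\ell^{r+j})$.

Apply Lemma~\ref{count} to $A_k$, taking for $\mathcal U$ the matrices whose
upper left $r\times r$ corner is invertible. This corner of a uniform element of
$\mathcal T_{A_k}$ is uniform in $\mathcal T_A$. Hence
\[
\E\Bigl[Z\prod_{j=0}^{k-1}(\ell^d-\ell^{r+j})\Bigr]
\longrightarrow\lambda(A_k)\delta(A)
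=\lambda(A)\delta(A)\prod_{j=0}^{k-1}\ell^{r+j}.
\]
Dividing by the last product proves \eqref{factorial}.

For $k\ge1$ we have $q^kp_k(h)=p_k(h-1)+(1-q^k)p_{k-1}(h-1)$, since both sides
equal $(\ell^{h-k}-q^k)p_{k-1}(h-1)$. So the following sum telescopes:
\[
\beta_n(h):=\sum_{k=0}^n\frac{(-q)^k}{(q;q)_k}\,p_k(h)
=\frac{(-1)^n}{(q;q)_n}\,p_n(h-1).
\]
Clearly $\beta_n(0)=1$. For $h\ge1$ we have $p_n(h-1)\ge0$, because either all
its factors are positive or one of them is zero. This gives the Bonferroni
inequalities
\[
\beta_{2n+1}(h)\le\one_{h=0}\le\beta_{2n}(h)\qquad(h\ge0).
\]
Put $h=d-r$, multiply by $Z$, and take expectations. Let $g\to\infty$, using
\eqref{factorial}, and then let $n\to\infty$. We obtain
\[
\lim_{g\to\infty}\E[Z\one_{d=r}]
=\lambda(A)\delta(A)\sum_{k\ge0}\frac{(-q)^k}{(q;q)_k}
=c\,\lambda(A)\delta(A).
\]
The last equality is Euler's identity. Indeed, for $|z|<1$ the series
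$f(z)=\sum_kz^k/(q;q)_k$ satisfies $(1-z)f(z)=f(qz)$ and $f(0)=1$, so
$f(z)=\prod_{i\ge0}(1-q^iz)^{-1}$. By \eqref{iso}, Theorem~\ref{main} is
proved.\qed

\section{Consequences}\label{rest}

\subsection*{Hyperelliptic curves}
Write $P_g(x,A)=\PP(X_g\cong A)$ to show the dependence on the multiplier. We
use the same geometric input as Garton, namely Achter's theorem
\cite[Theorem 3.1]{Ach} in the following form: for fixed $g$, odd $\ell$ and
$A$,
\[
\Phi(g,Q,A)-P_g(Q,A)\longrightarrow0
\]
as $Q\to\infty$ through odd prime powers prime to $\ell$.

\begin{proof}[Proof of Corollary \ref{curves}]
By Achter's theorem and Theorem~\ref{main}, it suffices to show that $P_g(x,A)$
depends on $x$ only through $\xi$. We repeat Garton's argument. If $x$ and $x'$
have the same $\xi$, they generate the same subgroup of the cyclic $\ell$-group
$1+\ell R$. So $x'=x^t$ in $R$ for some $t$ prime to $\ell$. By the Chinese
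remainder theorem, we may take $t$ prime to the order of the group $\GSp(V)$ of
all similitudes. Then $F\mapsto F^t$ is a bijection from the similitudes of
multiplier $x$ to those of multiplier $x'$. It preserves $K$, because $F$ and
$F^t$ generate the same group.
\end{proof}

For completeness we also derive Garton's two results for general $\xi$. Neither
was used above. Note that $\lambda(A)$ is the number of alternating forms on
$A/\ell^\xi A$, which he writes as $|\Lambda(A/\ell^\xi)|$.

\subsection*{The moments}
We show that
\[
\sum_B\mu(B)\,|\Sur(B,A)|=\lambda(A),
\]
which is \cite[Corollary 3.2.7]{Gar}. The case $A=0$ says that $\mu$ is a
probability measure.

By duality, $|\Sur(X_g,A)|$ is the number of embeddings $A\to K$. So
\eqref{fibre} and Lemma~\ref{count} give $\E|\Sur(X_g,A)|\to\lambda(A)$. The
second moments stay bounded, because
\[
|\Sur(X_g,A)|^2\le|\Hom(X_g,A^2)|=\sum_{B\le A^2}|\Sur(X_g,B)|.
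\]
Let $\mathcal G_n$ be the finite set of abelian $\ell$-groups of rank less than
$n$ and exponent less than $\ell^n$. If $X_g\notin\mathcal G_n$, then
\[
|\Sur(X_g,\Z/\ell)|+|\Sur(X_g,\Z/\ell^n)|\ge\ell^{n-1}.
\]
Markov's inequality gives $\limsup_g\PP(X_g\notin\mathcal G_n)\le2\ell^{1-n}$.
By Theorem~\ref{main} and Cauchy--Schwarz,
\[
\lambda(A)-\sum_{B\in\mathcal G_n}\mu(B)\,|\Sur(B,A)|=O_{A,\ell}(\ell^{-n/2}).
\]
Now let $n\to\infty$.

\subsection*{Garton's unevaluated sum}
Let $\sub(B,Y)$ be the number of subgroups of $Y$ isomorphic to $B$, and let $S$
be the inverse of the unitriangular matrix $\sub$. Theorem 5.1.4 of \cite{Gar}
expresses the limit in Theorem~\ref{main} as
\begin{equation}\label{series}
c\sum_{B\text{ of rank }r}\frac{\lambda(B)\,S(A,B)}{|\Aut B|}.
\end{equation}
Here $S(A,B)$ is the sum, over subgroups $A'\cong A$ of $B$, of the M\"obius
function of the interval $[A',B]$ in the subgroup lattice. This function
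vanishes unless $A'$ is an intersection of maximal subgroups \cite{Hall}, which
forces $\ell B\subseteq A'$. So only the finitely many $B$ of rank $r$ that are
killed by $\ell^e$ contribute to \eqref{series}.

For each such $B$, run Step 4 modulo $\ell^{e+1}$ with no invertibility
condition. It gives $\E[\,|\Sur(X_g,B)|\one_{d=r}]\to c\lambda(B)$. Also
$|\Sur(X_g,B)|=|\Aut B|\sub(B,K)$. By the definition of $S$,
\[
\one_{K\cong A}=\sum_{B\text{ of rank }r}S(A,B)\sub(B,K)\one_{d=r}.
\]
Taking expectations and letting $g\to\infty$ yields \eqref{series}.

\end{document}
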